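\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\wap}{\operatorname{WAP}}
\newcommand{\ap}{\operatorname{AP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\aone}{\mathbin{\Box}}
\newcommand{\atwo}{\mathbin{\Diamond}}

\begin{document}

\title{Ultrapowers, Arens products and\\ multiplicative local reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws proved that the bidual of an Arens regular Banach algebra has an isometric embedding into an ultrapower which induces the Arens product. We remove the regularity hypothesis: for every Banach algebra, some isometric embedding induces the mean of the two Arens products. We give a local description of all the products which can be induced, and an irregular algebra for which each Arens product occurs. We then determine the C$^*$-algebras for which the isometric embedding can be an algebra homomorphism. They are exactly those of real rank zero whose irreducible representations are all finite-dimensional.
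\end{abstract}

\section{Introduction}

Let $E$ be a Banach space, and let $(E)_{\mc U}$ be an ultrapower of $E$. Taking weak$^*$-limits along $\mc U$ gives a contraction $\sigma:(E)_{\mc U}\rightarrow E''$. We call a bounded linear map $K:E''\rightarrow(E)_{\mc U}$ a \emph{section} if $\sigma K$ is the identity and $K$ extends the canonical embedding of $E$. Isometric sections exist, for suitable $\mc U$, by the Principle of Local Reflexivity. For a Banach algebra $\mc A$, each section induces a bilinear map
\[ \Phi\star_K\Psi=\sigma\big(K(\Phi)K(\Psi)\big)\qquad(\Phi,\Psi\in\mc A''). \]
These maps were studied by Godefroy, Iochum and Loupias in \cite{GI} and \cite{IL}. The main theorem of Daws, \cite[Theorem~4.2]{Daws}, says that if $\mc A$ is Arens regular, then $\star_K$ is the Arens product for some isometric section $K$. Daws suggests two ways of going further: to allow irregular algebras, and to require $K$ itself to be multiplicative. We take up both.

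We show in Theorem~\ref{mean} that every Banach algebra has an isometric section which is a bimodule homomorphism and induces the mean of the two Arens products. This contains the theorem of Daws. No other affine combination of the Arens products is available for all algebras, and Theorem~\ref{local} says exactly which bilinear maps can be induced on given finite-dimensional data. For the compact operators on $c_0$, each of the two distinct Arens products is induced by an isometric section, which answers a question in \cite[Section~4]{Daws}.

Our second main result is Theorem~\ref{cstar}. A C$^*$-algebra has an isometric section which is an algebra homomorphism if and only if it has real rank zero and only finite-dimensional irreducible representations. No separability or nuclearity is assumed.

After fixing notation and recalling earlier work, we prove a local reflexivity result for multilinear forms, and apply it to algebras. We then construct multiplicative sections. The last section, which is the hardest, uses property~(T) to show that an infinite-dimensional irreducible representation always obstructs them.

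\subsection{Notation and earlier work}

Scalars are complex, and we regard $E$ as a subspace of both $E''$ and $(E)_{\mc U}$. See \cite{Hein} for ultrapowers. We say that a statement holds for \emph{most} $i$ if it holds on a member of $\mc U$. The product ultrafilter $\mc U\otimes\mc V$ is the one for which limits are computed as $\lim_{i\rightarrow\mc U}\lim_{j\rightarrow\mc V}$. Taking a product with a free ultrafilter on $\mathbb N$, we may always suppose that $\mc U$ is countably incomplete, so that there are numbers $\epsilon_i>0$ tending to $0$ along $\mc U$.

Let $B$ be a bounded $n$-linear form on $E$. For each permutation $\pi$ there is an \emph{Arens extension}
\[ B^\pi(\Phi_1,\dots,\Phi_n)=\lim_{x_{\pi(1)}\rightarrow\Phi_{\pi(1)}}\cdots\lim_{x_{\pi(n)}\rightarrow\Phi_{\pi(n)}}B(x_1,\dots,x_n), \]
where the limits are along bounded nets in $E$ converging weak$^*$. The choice of nets does not matter. In particular, the Arens products are given by
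\[ \ip{\Phi\aone\Psi}{\mu}=\lim_{a\rightarrow\Phi}\lim_{b\rightarrow\Psi}\ip{\mu}{ab},\qquad
\ip{\Phi\atwo\Psi}{\mu}=\lim_{b\rightarrow\Psi}\lim_{a\rightarrow\Phi}\ip{\mu}{ab}, \]
and $\mc A$ is \emph{Arens regular} if they coincide. We set
\[ \Phi\bullet\Psi=\tfrac12(\Phi\aone\Psi+\Phi\atwo\Psi). \]
We write $\mu\in\ap(\mc A')$ if $b\mapsto b\cdot\mu$ is compact, and $\mu\in\wap(\mc A')$ if it is weakly compact. The latter holds exactly when $\mu$ takes the same value on $\Phi\aone\Psi$ and $\Phi\atwo\Psi$ for all $\Phi,\Psi$; see \cite[Proposition~5.1]{Daws}.

For a C$^*$-algebra, every isometric section induces the Arens product \cite{GI}. For a commutative irregular algebra, no section induces an Arens product \cite[Theorem~12]{IL}. For a general algebra, \cite[Corollary~5.4]{Daws} recovers the Arens products when they are tested against $\wap(\mc A')$; this also follows from Theorem~\ref{mean}. Multiplicative sections are constructed in \cite[Section~4.1]{Daws} for some commutative algebras which are ideals in their biduals, including $c_0$ and $\ell^1$. It is observed there, following \cite{GH}, that $C([0,1])$ has none, and the case of $\mc K(\ell^2)$ is left open.

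\section{Local reflexivity for multilinear forms}

Our starting point is the following case of \cite[Theorem~3.2]{Daws}, obtained by treating $E$ as a left $\mc B(E)$-module. Operators on $E$ act coordinatewise on ultrapowers.

\begin{theorem}[Daws]\label{module}
Every Banach space $E$ has an isometric section $K_0$ such that $K_0T''=TK_0$ for all $T\in\mc B(E)$.
\end{theorem}

We improve $K_0$ by averaging. The device is due to Davie and Gamelin \cite{DG}, who used it for polynomials. Carando and Galicer \cite{CG} adapted it to the iterated ultrapower extensions of polynomials studied by Lindstr\"om and Ryan \cite{LR}. Here it is applied to all multilinear forms at once, symmetric or not.

\begin{theorem}\label{multi}
Every Banach space $E$ has an isometric section $K:E''\rightarrow(E)_{\mc U}$ such that:
\begin{enumerate}
\item $KT''=TK$ for all $T\in\mc B(E)$;
\item if $B$ is a bounded $n$-linear form on $E$, and $K(\Phi_k)=(y^k_j)$ for $1\leq k\leq n$, then
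\[ \lim_{j\rightarrow\mc U}B(y^1_j,\dots,y^n_j)=\frac1{n!}\sum_\pi B^\pi(\Phi_1,\dots,\Phi_n). \]
\end{enumerate}
\end{theorem}
\begin{proof}
Take $K_0:E''\rightarrow(E)_{\mc V}$ from Theorem~\ref{module}, with $\mc V$ an ultrafilter on $I$, and let $\mc W$ be a free ultrafilter on $\mathbb N$. Let $\mc U$ be the ultrafilter on the disjoint union of the sets $I^m$ for which limits are computed as
\[ \lim_{m\rightarrow\mc W}\ \lim_{i_1\rightarrow\mc V}\cdots\lim_{i_m\rightarrow\mc V}. \]
Sending $(x_i)$ to the family whose value at $(i_1,\dots,i_m)$ is $m^{-1}\sum_{r=1}^m x_{i_r}$ defines a linear contraction $(E)_{\mc V}\rightarrow(E)_{\mc U}$. It fixes $E$ and commutes with each $T\in\mc B(E)$. Let $K$ be its composition with $K_0$, so that (1) holds.

Write $K_0(\Phi_k)=(x^k_i)$. The limit in (2) is
\[ \lim_{m\rightarrow\mc W}\frac1{m^n}\sum_{r_1,\dots,r_n=1}^m\ \lim_{i_1\rightarrow\mc V}\cdots\lim_{i_m\rightarrow\mc V}B\big(x^1_{i_{r_1}},\dots,x^n_{i_{r_n}}\big). \]
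For each $\pi$ there are $\binom mn$ terms with $r_{\pi(1)}<\dots<r_{\pi(n)}$, and each equals $B^\pi(\Phi_1,\dots,\Phi_n)$. The other terms are uniformly bounded, and there are $O(m^{n-1})$ of them. This proves (2). The case $n=1$ says that $\sigma K$ is the identity. As $\sigma$ and $K$ are contractions, $K$ is an isometry.
\end{proof}

\section{Ultrapowers of arbitrary algebras}

\begin{theorem}\label{mean}
Every Banach algebra $\mc A$ has an isometric section $K$ such that:
\begin{enumerate}
\item $K$ is an $\mc A$-bimodule homomorphism;
\item $\Phi\star_K\Psi=\frac12(\Phi\aone\Psi+\Phi\atwo\Psi)$ for all $\Phi,\Psi\in\mc A''$;
\item if $\mc A$ is Arens regular, then $\sigma$ is a homomorphism from the closed algebra generated by $K(\mc A'')$ onto $\mc A''$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $K$ from Theorem~\ref{multi}. The multiplication operators give (1), and the forms $\ip{\mu}{ab}$ give (2). If $\mc A$ is Arens regular, then $\aone$ is separately weak$^*$-continuous. So every Arens extension of $\ip{\mu}{a_1\cdots a_n}$ equals $\ip{\Phi_1\aone\cdots\aone\Phi_n}{\mu}$. Hence $\sigma(K(\Phi_1)\cdots K(\Phi_n))=\Phi_1\aone\cdots\aone\Phi_n$, which gives (3).
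\end{proof}

Notice that this section depends only on the Banach space $\mc A$, and not on its product.

\subsection{Which products occur}

For a bounded linear map $L$ from $\mc A''$ to an ultrapower of $\mc A$, put $q_L(\Phi,\Psi)=\sigma(L(\Phi)L(\Psi))$. Call $L$ \emph{null} if $\sigma L=0$ and $L$ vanishes on $\mc A$. Let $\mc N$ be the set of all $q_L$ with $L$ null, the ultrafilter being allowed to vary.

\begin{proposition}\label{affine}
The set $\mc N$ is a linear space, and the products induced by sections are exactly the maps $\bullet+q$ with $q\in\mc N$.
\end{proposition}
\begin{proof}
Given maps $K$ into $(\mc A)_{\mc U}$ and $L$ into $(\mc A)_{\mc V}$, define a map $K\dotplus L$ into $(\mc A)_{\mc U\otimes\mc V}$ by $\Phi\mapsto(a_i+b_j)$, where $K(\Phi)=(a_i)$ and $L(\Phi)=(b_j)$. Then $\sigma(K\dotplus L)=\sigma K+\sigma L$, and multiplying out gives
\[ q_{K\dotplus L}(\Phi,\Psi)=(q_K+q_L)(\Phi,\Psi)+\sigma K(\Phi)\aone\sigma L(\Psi)+\sigma L(\Phi)\atwo\sigma K(\Psi). \]
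So $\mc N$ is closed under sums. It is closed under scalar multiples because $q_{cL}=c^2q_L$. If $K$ comes from Theorem~\ref{mean} and $L$ is null, then $K\dotplus L$ is a section inducing $\bullet+q_L$. Conversely, if $K$ is any section, then $L=K\dotplus(-K)$ is null, and $q_L=2(q_K-\bullet)$.
\end{proof}

Call a bounded bilinear form on $E$ \emph{compact} if the associated operator $E\rightarrow E'$ is compact. We need a standard fact.

\begin{lemma}\label{compact}
A bounded bilinear form $B$ is compact if and only if, in every ultrapower, $\lim_iB(x_i,y_i)=0$ whenever $(x_i),(y_i)\in\ker\sigma$.
\end{lemma}
\begin{proof}
Let $R$ be the associated operator. If $R$ is compact, then $\|Rx_i\|\rightarrow0$. Conversely, let $0<\epsilon<1$. There is a closed subspace $F$ of finite codimension with $\|B|_{F\times F}\|\leq\epsilon$, since otherwise we obtain bounded weakly null nets, indexed by such subspaces, on which $|B|>\epsilon$. By compactness in $E/F$, there is a finite set $X$ such that each point of the unit ball of $E$ is within $\epsilon$ of some $x+y$, with $x\in X$, $y\in F$ and $\|y\|\leq3$. By the Hahn--Banach theorem, $Ry$ is within $3\epsilon$ of $F^\perp$. So the image of the unit ball is within $(3+\|R\|)\epsilon$ of a finite-dimensional space, and $R$ is compact.
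\end{proof}

For $\mu,\nu\in\mc A'$, call $(\mu,\nu)$ a \emph{compact pair} if the form $\ip{\mu}{ab}+\ip{\nu}{ba}$ is compact. Say that a bilinear map $m:\mc A''\times\mc A''\rightarrow\mc A''$ is \emph{locally induced} if, for all finite-dimensional $M\subseteq\mc A''$ and $N\subseteq\mc A'$, some section $K$ satisfies
\[ \ip{\Phi\star_K\Psi}{\mu}=\ip{m(\Phi,\Psi)}{\mu}\qquad(\Phi,\Psi\in M,\ \mu\in N). \]

\begin{theorem}\label{local}
Let $m:\mc A''\times\mc A''\rightarrow\mc A''$ be a bilinear map which extends both module actions of $\mc A$, and let $d=m-\bullet$. The following are equivalent:
\begin{enumerate}
\item $m$ is locally induced;
\item $\ip{d(\Phi,\Psi)}{\mu}+\ip{d(\Psi,\Phi)}{\nu}=0$ for every compact pair $(\mu,\nu)$ and all $\Phi,\Psi\in\mc A''$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{compact}, each member of $\mc N$ satisfies the identity in (2). So (1) implies (2), by Proposition~\ref{affine}.

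Assume (2), and fix $M$ and $N$. Let $\Phi_1,\dots,\Phi_r$ be a basis of $M$ modulo $\mc A$, and choose $f_j\in\mc A'''$ vanishing on $\mc A$ with $f_j(\Phi_k)=\delta_{jk}$. Both $d$ and the members of $\mc N$ vanish when either variable is in $\mc A$. So we need $q\in\mc N$ such that $q(\Phi_j,\Phi_k)$ and $d(\Phi_j,\Phi_k)$ agree on $N$ for all $j,k$. By finite-dimensional duality, it suffices to take $\mu_{jk}\in N$ with
\[ \sum_{j,k}\ip{q(\Phi_j,\Phi_k)}{\mu_{jk}}=0\qquad(q\in\mc N), \]
and to prove the same equation for $d$.

Let $x,y\in\ker\sigma$ in any ultrapower. The null map $f_j(\cdot)x$ gives $\ip{\sigma(x^2)}{\mu_{jj}}=0$. Polarising when $j=k$, and using the null map $f_j(\cdot)x+f_k(\cdot)y$ when $j\neq k$, we obtain
\[ \ip{\sigma(xy)}{\mu_{jk}}+\ip{\sigma(yx)}{\mu_{kj}}=0. \]
By Lemma~\ref{compact}, each $(\mu_{jk},\mu_{kj})$ is a compact pair. Apply (2) to this pair and to $(\Phi_j,\Phi_k)$, and sum over $j$ and $k$.
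\end{proof}

\begin{corollary}\label{weights}
Let $t\neq\frac12$. Then $t\aone+(1-t)\atwo$ is locally induced if and only if $\mu\in\wap(\mc A')$ for every compact pair $(\mu,\nu)$.
\end{corollary}
\begin{proof}
Here $d=(t-\frac12)(\aone-\atwo)$. The two Arens extensions of a compact form agree, and for a compact pair this says that $\ip{d(\Phi,\Psi)}{\mu}=\ip{d(\Psi,\Phi)}{\nu}$. So condition (2) says that $\mu$ annihilates the range of $d$.
\end{proof}

If $\mc A$ is commutative, then every $(\mu,-\mu)$ is a compact pair. So for an algebra such as $\ell^1(\mathbb Z)$ with convolution, only $t=\frac12$ occurs, and the weights in Theorem~\ref{mean} cannot be changed.

The next result confirms a suggestion in \cite[Section~6]{Daws}, where it is proved for Arens regular algebras under an approximation hypothesis on $\mc A'$.

\begin{corollary}
Suppose that $\dim(\mc A''/\mc A)\geq2$. Then all sections induce the same product if and only if $\ap(\mc A')=\mc A'$.
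\end{corollary}
\begin{proof}
The first condition says that $\mc N=\{0\}$. By Lemma~\ref{compact}, the second says that $\sigma(xy)=0$ whenever $x,y\in\ker\sigma$, so it implies the first. For the converse, choose $\Phi_1,\Phi_2,f_1,f_2$ as above. Then $L=f_1(\cdot)x+f_2(\cdot)y$ is null, and $q_L(\Phi_1,\Phi_2)=\sigma(xy)$.
\end{proof}

\subsection{Recovering one Arens product}

\begin{proposition}
The algebra $\mc A=\mc K(c_0)$ is not Arens regular. For $t\in\mathbb C$, the map $t\aone+(1-t)\atwo$ is induced by an isometric section if and only if $|t|\leq1$. In particular, both Arens products are induced by isometric sections.
\end{proposition}
\begin{proof}
Listing the rows of a matrix identifies $\mc A$ with $c_0(\ell^1)$. Hence $\mc A''=\ell^\infty((\ell^\infty)')=\mc B(\ell^\infty)$, with members of $\mc A$ acting by their matrices. On bounded sets, the weak$^*$-topology is given by the functionals $\Phi\mapsto(\Phi f)(n)$, for $f\in\ell^\infty$ and $n\in\mathbb N$. Let $P_m$ be the projection onto the first $m$ coordinates. Taking iterated limits in $(abf)(n)=\sum_ka_{nk}(bf)(k)$, where $bf\in c_0$, gives
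\[ \Phi\aone\Psi=\Phi\Psi,\qquad((\Phi\atwo\Psi)f)(n)=\lim_m(\Phi P_m\Psi f)(n). \]
Let $\Phi$ have norm one and vanish on $c_0$. Then $\Phi\aone1=\Phi$ and $\Phi\atwo1=0$. So $\mc A$ is irregular, and the condition $|t|\leq1$ is necessary.

Let $|t|\leq1$. Consider the partitions of $\mathbb N$ into singletons $\{1\},\dots,\{m\}$ and finitely many infinite sets $C_j$. They are directed by refinement; let $\mc U$ contain the order filter. For each partition choose $n_j\in C_j$, and set
\[ Qf=P_mf+\sum_jf(n_j)\chi_{C_j},\qquad Df=P_mf+t\sum_jf(n_j)\chi_{\{n_j\}}. \]
These operators are contractions. Along $\mc U$ we have $m\rightarrow\infty$ and $\|Qf-f\|\rightarrow0$ for each $f\in\ell^\infty$.

The operator $D\Phi Q$ is given by a finitely supported matrix, so $K(\Phi)=(D\Phi Q)$ defines a contraction into $(\mc A)_{\mc U}$, and $\sigma K$ is the identity. For $a\in\mc A$ we have $D(P_maP_m)Q=P_maP_m\rightarrow a$ in norm, so $K(a)=a$. Thus $K$ is an isometric section. Finally $QD=tQ+(1-t)P_m$, so for $m\geq n$,
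\[ (D\Phi QD\Psi Qf)(n)=t(\Phi Q\Psi Qf)(n)+(1-t)(\Phi P_m\Psi Qf)(n). \]
Taking the limit gives $\star_K=t\aone+(1-t)\atwo$.
\end{proof}

\section{Multiplicative sections for C$^*$-algebras}

\begin{theorem}\label{cstar}
For a C$^*$-algebra $\mc A$, the following are equivalent:
\begin{enumerate}
\item some isometric section is an algebra homomorphism;
\item $\mc A$ has real rank zero, and every irreducible representation of $\mc A$ is finite-dimensional;
\item there is a net of finite-rank $*$-homomorphisms $T_i:\mc A''\rightarrow\mc A$ such that $T_i(\Phi)\rightarrow\Phi$ weak$^*$ for $\Phi\in\mc A''$, and $T_i(a)\rightarrow a$ in norm for $a\in\mc A$.
\end{enumerate}
\end{theorem}

For example, $C_0(X)$ has such a section if and only if $X$ is totally disconnected, while $\mc K(\ell^2)$, $\mc B(\ell^2)$ and the Cuntz algebras have none.

Clearly (3) implies (1), with $K(\Phi)=(T_i(\Phi))$. In this section we show that (2) implies (3), and that (1) forces real rank zero. Theorem~\ref{obstruction} completes the proof.

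We use the following known facts about an algebra $\mc A$ satisfying (2). Its bidual is a finite von Neumann algebra of type~I \cite{Ham}. Irreducible representations of its C$^*$-subalgebras are finite-dimensional, by extension of pure states. Every separable subset lies in a separable C$^*$-subalgebra of real rank zero \cite[II.8.5]{Bla}, and a separable type~I algebra of real rank zero is AF \cite{Lin}. Finally, any finite-dimensional C$^*$-subalgebra of a separable AF algebra is the first term of an increasing sequence of such subalgebras with dense union \cite{Bra}.

\begin{lemma}\label{retract}
Let $\mc A$ satisfy (2), and let $F\subseteq\mc A$ be a finite-dimensional C$^*$-subalgebra. There are a finite-dimensional C$^*$-algebra $\hat F$ with $F\subseteq\hat F\subseteq\mc A$, and a $*$-homomorphism $R:\mc A\rightarrow\hat F$ which is the identity on $F$.
\end{lemma}
\begin{proof}
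Call a possibly degenerate representation $\phi:F\rightarrow\mathbb M_d$ \emph{extendible} if it extends to a $*$-homomorphism $\mc A\rightarrow\mathbb M_d$. If $\phi$ extends to every finitely generated C$^*$-subalgebra containing $F$, then a pointwise ultralimit of the extensions shows that it is extendible. There are only countably many $\phi$ up to unitary equivalence. So there is a separable AF algebra $\mc B$, with $F\subseteq\mc B\subseteq\mc A$, such that every $\phi$ which extends to $\mc B$ is extendible. Let $F=F_0\subseteq F_1\subseteq\cdots$ be finite-dimensional, with dense union in $\mc B$.

Call an irreducible representation of $F_n$ \emph{bad} if its restriction to $F$ is not extendible. Suppose that each $F_n$ has a bad representation. The zero representation and direct sums of extendible representations are extendible, so a bad representation of $F_{n+1}$ contains a bad representation of $F_n$. By K\"onig's lemma, there are bad representations $\pi_n$ of $F_n$, on spaces $H_0\subseteq H_1\subseteq\cdots$, with $\pi_{n+1}(a)|_{H_n}=\pi_n(a)$ for $a\in F_n$. These define a representation $\pi$ of $\mc B$ on the completion $H$ of $\bigcup_nH_n$.

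An operator commuting with $\pi(\mc B)$ has scalar compression to each $H_n$, and so is a scalar. Thus $\pi$ is irreducible, so $H$ is finite-dimensional, and $H=H_n$ for some $n$. Then $\pi$ extends $\pi_n|_F$ to $\mc B$, contradicting that $\pi_n$ is bad.

Hence some $\hat F=F_n$ has no bad representation. Extend the map from $F$ into each matrix summand of $\hat F$ to $\mc A$, and let $R$ be the direct sum of these extensions.
\end{proof}

\begin{proof}[Proof that (2) implies (3)]
For a normal tracial state $\tau$ on $\mc A''$, put $\|\Phi\|_\tau=\tau(\Phi^*\Phi)^{1/2}$. As $\mc A''$ is finite, the functionals $\tau(\Psi\,\cdot\,)$ separate its points, and so span a dense subspace of $\mc A'$. Finitely many traces can be replaced by their average. It is therefore enough to fix $\tau$, a number $\epsilon>0$, a finite set $X$ of contractions in $\mc A''$ and a finite set $Y\subseteq\mc A$, and to find a finite-rank $*$-homomorphism $T:\mc A''\rightarrow\mc A$ with
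\[ \|T(\Phi)-\Phi\|_\tau\leq4\epsilon\quad(\Phi\in X),\qquad\|T(a)-a\|\leq2\epsilon\quad(a\in Y). \]

Write $\mc A''=\prod_kC(\Omega_k,\mathbb M_k)$, and let $\pi_\omega$ be evaluation at a point $\omega$ of the disjoint union of the $\Omega_k$. Then $\tau=\int\tr\circ\pi_\omega\,d\nu(\omega)$ for a probability measure $\nu$, where $\tr$ is the normalised trace. Choose $n$ so that $\Omega=\Omega_1\cup\dots\cup\Omega_n$ has measure greater than $1-\epsilon^2$. Enlarge $X$ to contain the constant matrix units of $C(\Omega_k,\mathbb M_k)$ for $k\leq n$. Choose $0<\delta\leq\epsilon$ so that, for $k\leq n$, the matrix units of $\mathbb M_k$ still span after each is moved by less than $\delta$.

By the Kaplansky density theorem, each $\Phi\in X$ is a $\|\cdot\|_\tau$-limit of contractions in $\mc A$. Any finite subset of $\mc A$ lies in an AF subalgebra. Also $\|\pi_\omega(\Psi)\|^2\leq n\tr\pi_\omega(\Psi^*\Psi)$ on $\Omega$. Using Chebyshev's inequality, we can therefore find a finite-dimensional C$^*$-subalgebra $F$ which comes within $\epsilon$ of each point of $Y$, and contractions $a_\Phi\in F$ with $\|\Phi-a_\Phi\|_\tau<\epsilon$, such that
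\[ W=\{\omega\in\Omega:\|\pi_\omega(\Phi-a_\Phi)\|<\delta\ \ (\Phi\in X)\} \]
has measure greater than $1-\epsilon^2$. For $\omega\in W$, the choice of $\delta$ ensures that $\pi_\omega|_F$ is surjective.

Take $\hat F$ and $R$ from Lemma~\ref{retract}, and extend $R$ normally to $\mc A''$. For $\omega\in W$, exactly one minimal central projection of $\hat F$ is not killed by $\pi_\omega$. Let $c_1,\dots,c_r$ be the distinct projections arising in this way, choose a corresponding $\omega_j\in W$ for each, and let $c=1_{\hat F}-\sum_jc_j$. Then $\pi_\omega(c)=0$ on $W$, so $\tau(c)<\epsilon^2$. The restriction of $\pi_{\omega_j}$ to $c_j\hat F$ is an isomorphism, with inverse $\iota_j$, say. Define
\[ T(\Phi)=\sum_{j=1}^r\iota_j\pi_{\omega_j}(\Phi)+cR(\Phi)\qquad(\Phi\in\mc A''). \]
This is a $*$-homomorphism into $\hat F$ which fixes $F$, so the estimate on $Y$ holds. For $\Phi\in X$, consider $T(\Phi)-a_\Phi=T(\Phi-a_\Phi)$. The sum over $j$ has norm less than $\delta$, and the last term has $\|\cdot\|_\tau$-norm at most $2\tau(c)^{1/2}$. Hence $\|T(\Phi)-\Phi\|_\tau\leq4\epsilon$.
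\end{proof}

A contractive homomorphism between C$^*$-algebras preserves the involution. So a section $K$ as in (1) is a $*$-homomorphism.

\begin{proof}[Proof that (1) forces real rank zero]
Let $x$ be self-adjoint in the unitisation of $\mc A$. We must approximate $x$ by self-adjoint invertible elements. Changing sign if necessary, we have $x=a-c1$ with $a\in\mc A$ and $c\geq0$, so that $x_+\in\mc A$. Let $p\in\mc A''$ be the support of $x_+$, and represent $K(p)$ by projections $p_i\in\mc A$. As $px_+=x_+$ and $px_-=0$, we have $p_ix_+\rightarrow x_+$ and $p_ix_-\rightarrow0$ in norm. For $\epsilon>0$, the element
\[ p_i(x_++\epsilon)p_i-(1-p_i)(x_-+\epsilon)(1-p_i) \]
is self-adjoint and invertible, and is within $2\epsilon$ of $x$ for most $i$.
\end{proof}

For $\mc K(\ell^2)$ there is an elementary obstruction, which also excludes non-isometric multiplicative sections. In its unitisation, left invertible elements are invertible, by the Fredholm alternative. The same then holds in any ultrapower, since $\|ba-1\|<\frac12$ gives $\|a^{-1}\|\leq2\|b\|$. It fails in the unitisation of $\mc B(\ell^2)$, so no algebra homomorphism $\mc B(\ell^2)\rightarrow(\mc K(\ell^2))_{\mc U}$ is injective. A different argument is needed for algebras which contain proper isometries.

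\section{Infinite-dimensional representations}

\begin{theorem}\label{obstruction}
If a C$^*$-algebra $\mc A$ has an infinite-dimensional irreducible representation, then no section is a $*$-homomorphism.
\end{theorem}

We borrow an idea from OpenAI's counterexample to Kirchberg's embedding problem \cite{OAI}, which builds on Wassermann's use of property~(T). There, a spectral gap detects the finite-dimensional representations which are almost contained in an approximate representation, and these are transported along a self-embedding of finite index without accumulating error. The contradiction in \cite{OAI} comes from nuclearity, which we do not have. Instead, we assemble the finite-dimensional pieces into a genuine representation, iterate, and pass to a limit in $\mc A''$. No result of \cite{OAI} is assumed.

\subsection{A group with property (T)}

Our group is a variant of those used by de Cornulier \cite{Cor} and Thom \cite{Thom}. Let $R=\mathbb F_2[y]$, and let $\Gamma$ consist of the $5\times5$ matrices
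\[ \begin{pmatrix}1&u&c\\0&M&v\\0&0&1\end{pmatrix}\qquad(M\in SL_3(R),\ u,v\in R^3,\ c\in R). \]
The subgroups $\{v=0,c=0\}$ and $\{u=0,c=0\}$ are isomorphic to $R^3\rtimes SL_3(R)$. This is a lattice in $k^3\rtimes SL_3(k)$, where $k=\mathbb F_2((y^{-1}))$, and so has property~(T); see \cite[Sections~1.4 and~1.7]{BHV}. Each matrix with $M=1$ and $u=v=0$ is a commutator of elements of these two subgroups. So every element of $\Gamma$ is a product of at most six of their elements. A vector close to the fixed vectors of both subgroups is thus almost fixed uniformly over $\Gamma$, and it follows that $\Gamma$ has property~(T).

Let $\theta$ be the injective endomorphism of $\Gamma$ which multiplies $u$ and $c$ by $y$. Its image has finite index. For $j\geq0$, let $z_j$ be the matrix with $M=1$, $u=v=0$ and $c=y^j$. Then each $z_j$ is a central involution, $\theta(z_j)=z_{j+1}$, and $z_0\notin\theta(\Gamma)$. Let
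\[ G=\langle\Gamma,t\mid tgt^{-1}=\theta(g)\ \ (g\in\Gamma)\rangle. \]

A \emph{representation} $U$ of a group on $H$ will mean a unitary representation on a closed subspace, extended by zero, so that $U(1)$ is a projection. Finite-dimensional representations, written $\alpha$ or $\pi$, are always unital, and act on $V_\alpha$ or $V_\pi$. By property~(T), $\Gamma$ has only countably many classes of these. Also, there are a finite generating set $S\subseteq\Gamma$ and $0<\kappa\leq1$ such that
\begin{equation}\label{gap}
\sum_{s\in S}\|U(s)\xi-\xi\|^2\geq\kappa\|\xi-P\xi\|^2
\end{equation}
for every representation $U$ of $\Gamma$, where $P$ is the projection onto the fixed vectors.

A \emph{density} is a positive operator of trace one. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and recall the Powers--St\o rmer inequality $\|h^{1/2}-k^{1/2}\|_2^2\leq\|h-k\|_1$. The following argument is well known; compare \cite{Bek}.

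\begin{lemma}\label{density}
Let $U$ be a unital representation of $\Gamma$, and let $h$ be a density with $\|U(s)hU(s)^*-h\|_1\leq\epsilon$ for $s\in S$. Then there is $h'\geq0$ commuting with $U$, with $\Tr h'\leq1$ and $\|h-h'\|_1\leq2(|S|\epsilon/\kappa)^{1/2}$.
\end{lemma}
\begin{proof}
Let $k$ be the orthogonal projection of $h^{1/2}$ onto the Hilbert--Schmidt operators commuting with $U$. By the Powers--St\o rmer inequality and (\ref{gap}), $\|h^{1/2}-k\|_2^2\leq|S|\epsilon/\kappa$. Take $h'=k^*k$.
\end{proof}

Now let $H$ be infinite-dimensional. Call a projection $p$ \emph{small} if $(1-p)H$ has the same dimension as $H$. Call a representation of $\Gamma$ or $G$ \emph{atomic} if its restriction to $\Gamma$ is a direct sum of finite-dimensional representations. Write $\HS(\alpha)$ for the operators $V_\alpha\rightarrow H$ with the norm $\|\cdot\|_2$, and put
\[ \Hom(\alpha,U)=\{\xi:U(g)\xi=\xi\alpha(g)\ \ (g\in\Gamma)\}. \]
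A representation $U$ of $G$ on $H$ is \emph{good} if it is atomic, $U(1)$ is small, $U(z_0)\leq U(z_1)$, and $U(z_0)\neq U(z_1)$.

\begin{lemma}\label{good}
There is a good representation on $H$.
\end{lemma}
\begin{proof}
Let $\mc D$ be the set of classes of finite-dimensional irreducible representations $\pi$ of $\Gamma$ for which the sequence of signs $(\pi(z_j))$ is non-decreasing. Let $\pi\in\mc D$. The constituents of $\pi\circ\theta$ lie in $\mc D$. Induce $\pi\circ\theta^{-1}$ from $\theta(\Gamma)$ to $\Gamma$. As $z_0$ fixes no coset, it acts with trace zero, so some irreducible constituent $\pi'$ has $\pi'(z_0)=-1$. By Frobenius reciprocity, $\pi'\circ\theta$ contains $\pi$. Thus $\pi'(z_{j+1})=\pi(z_j)$, and $\pi'\in\mc D$.

Let $U$ be the direct sum of the members of $\mc D$, each with countably infinite multiplicity. We have shown that $U\circ\theta$ is equivalent to $U$, so $U$ extends to $G$. Taking $\pi$ trivial above shows that $U(z_0)\neq U(z_1)$. Finally, $U$ acts on a separable space, which we identify with the range of a small projection.
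\end{proof}

\subsection{Correcting approximate representations}

An \emph{approximate representation} of $G$ on $H$ is a family of contractions $x_i(g)$ such that $p_i=x_i(1)$ is a projection, $x_i(g)=p_ix_i(g)p_i$, and
\[ \|x_i(gh)-x_i(g)x_i(h)\|\rightarrow0,\qquad\|x_i(g^{-1})-x_i(g)^*\|\rightarrow0\qquad(g,h\in G) \]
along $\mc U$. We write $\xi_i\approx\eta_i$ when $\|\xi_i-\eta_i\|_2\rightarrow0$ along $\mc U$.

\begin{proposition}\label{correct}
Let $(x_i)$ be an approximate representation of $G$ on $H$, with each $p_i$ small. There are atomic representations $U_i$ of $G$ on $H$, with each $U_i(1)$ small, which have the following properties. Let $(\alpha_i)$ be any family of finite-dimensional representations of $\Gamma$, and let $\xi_i\in\HS(\alpha_i)$ form a bounded family.
\begin{enumerate}
\item We have $x_i(s)\xi_i\approx\xi_i\alpha_i(s)$ for all $s\in S$, equivalently for all $s\in\Gamma$, if and only if $\xi_i\approx\eta_i$ for some $\eta_i\in\Hom(\alpha_i,U_i)$.
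\item In that case, $x_i(s)\xi_i\approx U_i(s)\xi_i$ for $s\in S\cup\{t\}$.
\item If $f$ is a linear combination of $1,z_0,z_1,z_0z_1$ and $\|x_i(f)\|\rightarrow0$, then $U_i(f)=0$ for most $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the almost intertwiners.} Define a positive operator $\Delta_{i,\alpha}$ on $\HS(\alpha)$ by
\[ \ip{\Delta_{i,\alpha}\xi}{\xi}=\sum_{s\in S}\|x_i(s)\xi-\xi\alpha(s)\|_2^2, \]
and let $M_i(\alpha)$ be its spectral subspace for $[0,\kappa/2]$. This construction respects direct sums in $\alpha$, and members of $M_i(\alpha)$ take values in $p_iH$.

For any family $(\alpha_i)$, the maps $\xi_i\mapsto x_i(g)\xi_i\alpha_i(g)^*$ define a representation of $\Gamma$ on the ultraproduct of the spaces $\HS(\alpha_i)$. This gives the equivalence of $S$ and $\Gamma$ in (1). By (\ref{gap}), the operator $(\Delta_{i,\alpha_i})$ has spectrum in $\{0\}\cup[\kappa,\infty)$. As the family was arbitrary, functional calculus shows that
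\begin{equation}\label{uniform}
\sup_\alpha\big\|\Delta_{i,\alpha}|_{M_i(\alpha)}\big\|\rightarrow0.
\end{equation}
So the first condition in (1) holds exactly when the distance from $\xi_i$ to $M_i(\alpha_i)$ tends to $0$.

\emph{Step 2: the representation of $\Gamma$.} Let $H_i=\bigoplus_\pi V_\pi\otimes M_i(\pi)$, the sum being over the finite-dimensional irreducible classes, and let $\Gamma$ act on $H_i$ by $\beta_i=\bigoplus_\pi\pi\otimes1$. On the algebraic direct sum, define a linear map into $p_iH$ by
\[ J(v\otimes\xi)=(\dim\pi)^{1/2}\,\xi v\qquad(v\in V_\pi,\ \xi\in M_i(\pi)). \]
For each finite-dimensional $\alpha$, the map $\eta\mapsto J\eta$ is a unitary from $\Hom(\alpha,\beta_i)$ onto $M_i(\alpha)$. For irreducible $\alpha$ this is Schur's lemma, and the general case follows by taking direct sums. The map $J$ need not be bounded, and we shall replace it by an isometry.

Let $h$ be a finite-rank density on $H_i$ commuting with $\beta_i$, and let $\alpha$ be the restriction of $\beta_i$ to the range of $h$. Regard $h^{1/2}$ as a member of $\Hom(\alpha,\beta_i)$, and let $\xi=Jh^{1/2}$, a unit vector in $M_i(\alpha)$. By (\ref{uniform}), and as $\|x_i(s)^*x_i(s)-p_i\|\rightarrow0$, the density $\xi^*\xi$ almost commutes with $\alpha(S)$ in trace norm. By Lemma~\ref{density}, it is within $\delta_i$ of the commutant of $\alpha$, where $\delta_i\rightarrow0$ and $\delta_i$ does not depend on $h$. For $b$ in that commutant,
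\[ \Tr(\xi^*\xi b)=\ip{Jh^{1/2}b}{Jh^{1/2}}=\Tr(hb). \]
So $h$ is the image of $\xi^*\xi$ under the trace-preserving conditional expectation onto the commutant. This expectation is contractive for $\|\cdot\|_1$, so $\|\xi^*\xi-h\|_1\leq2\delta_i$. If $\xi=T|\xi|$ is the polar decomposition, then the Powers--St\o rmer inequality gives
\begin{equation}\label{minimax}
\re\ip{Th^{1/2}}{Jh^{1/2}}\geq1-(2\delta_i)^{1/2}.
\end{equation}

The left side of (\ref{minimax}) is affine in $h$. It is affine and weak$^*$-continuous in $T$, as $T$ ranges over the contractions $H_i\rightarrow p_iH$. By the minimax theorem, a single contraction $T$ satisfies (\ref{minimax}) for all $h$. As $\dim H_i\leq\dim H$ and $p_i$ is small, there is an isometry $u:H_i\rightarrow(1-p_i)H$ with $p_i+uu^*$ small. Then $\hat T=T+u(1-T^*T)^{1/2}$ is an isometry which also satisfies (\ref{minimax}). For a unit vector $\eta\in\Hom(\alpha,\beta_i)$, taking $h=\eta\eta^*$ gives
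\[ \|\hat T\eta-J\eta\|_2^2\leq2(2\delta_i)^{1/2}. \]
Put $U_i(g)=\hat T\beta_i(g)\hat T^*$ for $g\in\Gamma$. Then $U_i(1)$ is small, and the unit balls of $\Hom(\alpha,U_i)$ and $M_i(\alpha)$ are close, uniformly in $\alpha$. With Step~1, this proves (1), and hence (2) for $s\in S$.

\emph{Step 3: the subgroup $\theta(\Gamma)$.} We claim that (1) also holds for representations $\alpha_i$ of $\theta(\Gamma)$, with intertwining required only on that subgroup. Realise the induced representation on $\bigoplus_rr\otimes V_{\alpha_i}$, where $r$ runs over a finite set of left coset representatives containing $1$. Suppose that $\xi_i$ approximately intertwines $\alpha_i$ and $x_i$ on $\theta(\Gamma)$. Then $r\otimes v\mapsto x_i(r)\xi_iv$ approximately intertwines the induced representation and $x_i$ on $\Gamma$. Apply (1), and restrict to $1\otimes V_{\alpha_i}$. For the converse, start from an exact intertwiner $\eta_i$, and argue in the same way with $r\otimes v\mapsto U_i(r)\eta_iv$.

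\emph{Step 4: the generator $t$.} Let $\xi_i\in\Hom(\alpha_i,U_i)$ and $\xi_i'\in\Hom(\alpha_i',U_i\circ\theta)$ be bounded families. By (1), Step~3 and the relations of $G$, we can approximate $x_i(t)\xi_i$ by members of $\Hom(\alpha_i,U_i\circ\theta)$, and $x_i(t)^*\xi_i'$ by members of $\Hom(\alpha_i',U_i)$.

As $U_i$ is atomic, the matrix coefficients of $g\mapsto U_i(\theta(g))x_i(t)U_i(g)^*$ are almost periodic on $\Gamma$. Their invariant means define a contraction $W_i$ on $U_i(1)H$ with $W_iU_i(g)=U_i(\theta(g))W_i$. The mean of an orbit of a unitary representation is the projection onto the fixed vectors. So $W_i\xi_i$ is the orthogonal projection of $x_i(t)\xi_i$ onto $\Hom(\alpha_i,U_i\circ\theta)$, and similarly for $W_i^*\xi_i'$. Hence
\[ W_i\xi_i\approx x_i(t)\xi_i,\qquad W_i^*\xi_i'\approx x_i(t)^*\xi_i'. \]
In particular, $\|W_i\xi_i\|_2\rightarrow1$ if the $\xi_i$ are unit vectors. Each non-zero spectral subspace of $W_i^*W_i$ in $U_i(1)H$ is $\Gamma$-invariant, and so contains the range of such a unit vector. Therefore $\|W_i^*W_i-U_i(1)\|\rightarrow0$, and likewise $\|W_iW_i^*-U_i(1)\|\rightarrow0$.

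For most $i$, the polar part of $W_i$ is thus a unitary on $U_i(1)H$ which intertwines $U_i$ and $U_i\circ\theta$. Take it to be $U_i(t)$, and set $U_i=0$ for the remaining $i$. As $\|U_i(t)-W_i\|\rightarrow0$, we obtain (2).

Finally, suppose that (3) fails. Then, for most $i$, there is a unit vector $\xi_i\in\Hom(\pi_i,U_i)$, with $\pi_i$ irreducible and $\pi_i(f)\neq0$. The scalars $\pi_i(f)$ lie in a fixed finite set. This contradicts $\xi_i\pi_i(f)\approx x_i(f)\xi_i\approx0$.
\end{proof}

\subsection{Passing to the bidual}

Suppose now that $K:\mc A''\rightarrow(\mc A)_{\mc U}$ is a section and a $*$-homomorphism, and that $\rho:\mc A\rightarrow\mc B(H)$ is irreducible, with $H$ infinite-dimensional. Using $\rho$, we identify $\mc B(H)$ with a direct summand of $\mc A''$.

If $K(\Phi)=(a_i)$, then $a_i\rightarrow\Phi$ and $a_i^*a_i\rightarrow\Phi^*\Phi$ weak$^*$. So $a_i\rightarrow\Phi$ strongly in every normal representation of $\mc A''$. Let $V$ be a homomorphism from $G$ to the unitary group of a corner of $\mc A''$. We can represent $K(V(1))$ by projections $b_i(1)\in\mc A$, and each $K(V(g))$ by contractions $b_i(g)\in b_i(1)\mc Ab_i(1)$. We call $(b_i)$ a \emph{lift} of $V$. Then $(\rho\circ b_i)$ is an approximate representation.

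Let $a=(a_s)_{s\in S\cup\{t\}}$ be a tuple of contractions in $\mc A$, and let $U$ be a good representation on $H$. Define
\[ d(a,U)=\sup\|(\rho(a_s)-U(s))\xi\|_2, \]
the supremum being over $s\in S\cup\{t\}$, all finite-dimensional $\alpha$, and all unit vectors $\xi\in\Hom(\alpha,U)$.

\begin{lemma}\label{iterate}
There are tuples $a^1,a^2,\dots$ of contractions in $\mc A$, and good representations $U^1,U^2,\dots$ on $H$, such that $d(a^l,U^k)<1/l$ whenever $l\leq k$.
\end{lemma}
\begin{proof}
Let $U$ be good, and put $e=U(1)$. Regarding $U$ as taking values in $\mc A''$, choose a lift $(b_i)$, and let $x_i=\rho\circ b_i$. There is $v\in\mc B(H)$ with $v^*v=e$ and $ev=0$. Applying $K$ to $v$ shows that $\dim p_iH\leq\dim(1-p_i)H$ for most $i$, so we may assume that each $p_i$ is small. Take $U_i$ from Proposition~\ref{correct}. We claim that $U_i$ is good for most $i$, and that
\begin{equation}\label{improve}
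\lim_{i\rightarrow\mc U}d\big((b_i(s))_s,U_i\big)=0,\qquad\lim_{i\rightarrow\mc U}d(a,U_i)\leq d(a,U)
\end{equation}
for every fixed tuple $a$. The lemma follows from this by induction, starting from Lemma~\ref{good}.

The condition $U(z_0)\leq U(z_1)$ says that $U$ kills $(1+z_0)(1-z_1)$, so it passes to most $U_i$ by Proposition~\ref{correct}(3). Choose an irreducible $\pi$ with $\pi(z_0)\neq\pi(z_1)$, and a unit vector $\xi\in\Hom(\pi,U)$. As $x_i(s)\rightarrow U(s)$ strongly, $x_i(s)\xi\approx\xi\pi(s)$ for $s\in S$. So most $U_i$ contain $\pi$, and are good. The first part of (\ref{improve}) follows from Proposition~\ref{correct}(2).

For the second part, take any unit vectors $\xi_i\in\Hom(\alpha_i,U_i)$, and define
\[ \omega(\Phi)=\lim_{i\rightarrow\mc U}\ip{\rho(c_i)\xi_i}{\xi_i}\qquad(\Phi\in\mc A'',\ K(\Phi)=(c_i)). \]
As $x_i(g)\xi_i\approx\xi_i\alpha_i(g)$ for $g\in\Gamma$, this is a state with $\omega(e)=1$, and it is invariant under conjugation by $U(\Gamma)$. Fix $s$, and put $Y=e|\rho(a_s)-U(s)|^2e\in\mc B(eH)$. Since $K$ is a $*$-homomorphism fixing $a_s$,
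\[ \lim_{i\rightarrow\mc U}\|(\rho(a_s)-U_i(s))\xi_i\|_2^2=\lim_{i\rightarrow\mc U}\|(\rho(a_s)-x_i(s))\xi_i\|_2^2=\omega(Y). \]
On $\mc B(eH)$, the state $\omega$ is a weak$^*$-limit of densities $h$. For $g\in S$, the differences $U(g)hU(g)^*-h$ tend weakly to $0$ in the trace class. Passing to convex combinations, we may assume that they tend to $0$ in norm. By Lemma~\ref{density}, $\omega$ is then a weak$^*$-limit of positive operators $h'$, of trace at most one, which commute with $U(\Gamma)$. The eigenspaces of $h'$ for non-zero eigenvalues are finite-dimensional and $\Gamma$-invariant, so $\Tr(h'Y)\leq d(a,U)^2$. Hence $\omega(Y)\leq d(a,U)^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Take $a^l$ and $U^k$ from Lemma~\ref{iterate}. Conjugating by powers of $U^k(t)$, we see that $U^k(z_j)\leq U^k(z_{j+1})$ and $U^k(z_j)\neq U^k(z_{j+1})$ for every $j$. So there are an irreducible $\pi_k$ and a unit vector $\xi_k\in\Hom(\pi_k,U^k)$, with $\pi_k(z_j)=-1$ for $j\leq k$ and $\pi_k(z_j)=1$ for $j>k$. Put $\alpha_k=\bigoplus_{j=0}^k\pi_k\circ\theta^j$, so that
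\begin{equation}\label{signs}
\alpha_k(z_0)=-1,\qquad\alpha_k(z_{k+1})=1.
\end{equation}
Define $\zeta_k$ to be $(k+1)^{-1/2}U^k(t^{-j})\xi_k$ on the $j$th summand. This is a unit vector in $\Hom(\alpha_k,U^k)$. Write $\alpha_k(t)$ for the unitary which moves the $j$th summand to the $(j-1)$th, cyclically. Then
\[ \|U^k(t)\zeta_k-\zeta_k\alpha_k(t)\|_2\leq2(k+1)^{-1/2}. \]

Let $\mc H$ be the ultraproduct of the spaces $\HS(\alpha_k)$ along a free ultrafilter on $\mathbb N$, and let $\zeta=(\zeta_k)$. Left multiplication by the $U^k$ gives a representation $\tilde U$ of $G$ on $\mc H$. Left multiplication by $\rho$ gives a representation of $\mc A$; let $\lambda$ be its normal extension to $\mc A''$. For $s\in S\cup\{t\}$, right multiplication by the $\alpha_k(s)$ gives a unitary $R_s$, which commutes with $\tilde U(G)$ and with $\lambda(\mc A'')$. We have
\[ \tilde U(s)\zeta=R_s\zeta,\qquad\|\lambda(a^l_s)\zeta-R_s\zeta\|\leq1/l. \]
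Let $\Phi_s\in\mc A''$ be a weak$^*$-cluster point of $(a^l_s)_l$. Then $\lambda(\Phi_s)\zeta=R_s\zeta$. A contraction and its adjoint have the same fixed vectors, so also $\lambda(\Phi_s^*)\zeta=R_s^*\zeta$.

Thus $\phi=\ip{\lambda(\cdot)\zeta}{\zeta}$ is a normal state on $\mc A''$ with
\[ \phi(\Phi_s^*\Psi\Phi_s)=\phi(\Psi)=\phi(\Phi_s\Psi\Phi_s^*)\qquad(\Psi\in\mc A''). \]
Let $e$ be its support. Taking $\Psi=1-e$ shows that $\Phi_s$ commutes with $e$. Taking $\Psi=1$ then shows that $V(s)=\Phi_se$ is unitary in $e\mc A''e$.

For a group word $w$ in $S\cup\{t\}$, let $V(w)$ be the corresponding product. Then $\lambda(V(w))\zeta=\tilde U(w)\zeta$, because both are obtained by applying the same product of the $R_s^{\pm1}$ to $\zeta$. As $\phi$ is faithful on $e\mc A''e$, it follows that $V(w)=e$ whenever $w=1$ in $G$. So $V$ is a homomorphism on $G$. By (\ref{signs}), $\tilde U(z_0)\zeta=-\zeta$, and so $V(z_0)=-e$.

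Let $(b_i)$ be a lift of $V$, and let $x_i=(\rho\circ b_i)\oplus0$ on $H\oplus H$, so that each $x_i(1)$ is small. Take $U_i$ from Proposition~\ref{correct}. By part (3) of that result, $U_i(z_0)=-U_i(1)$ for most $i$. As $U_i$ is a genuine representation of $G$, for these $i$ we have
\begin{equation}\label{allminus}
U_i(z_j)=-U_i(1)\qquad\text{for every }j\geq0.
\end{equation}

On the other hand, strong convergence gives $\lambda(b_i(s))\zeta\rightarrow\lambda(V(s))\zeta=R_s\zeta$ for $s\in S$. By the definition of the norm in $\mc H$, we can therefore choose integers $k(i)$ with
\[ x_i(s)\zeta_{k(i)}\approx\zeta_{k(i)}\alpha_{k(i)}(s)\qquad(s\in S). \]
By Proposition~\ref{correct}(1), for most $i$ there is a non-zero $\eta\in\Hom(\alpha_{k(i)},U_i)$. Then (\ref{signs}) gives $U_i(z_{k(i)+1})\eta=\eta$, which contradicts (\ref{allminus}).
\end{proof}

This completes the proof of Theorem~\ref{cstar}. The argument uses both that $K$ preserves the involution and that $\sigma K$ is the identity. It does not decide, for a general C$^*$-algebra, whether there is a non-isometric multiplicative section, nor whether $\mc A''$ has some embedding into an ultrapower of $\mc A$ which is not a section.

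\begin{thebibliography}{99}

\bibitem{Bek} \textsc{M.\,E.\,B. Bekka}, `Amenable unitary representations of locally compact groups', \emph{Invent. Math.} 100 (1990) 383--401.

\bibitem{BHV} \textsc{B. Bekka, P. de la Harpe, A. Valette}, \emph{Kazhdan's property (T)}, (Cambridge University Press, Cambridge, 2008).

\bibitem{Bla} \textsc{B. Blackadar}, \emph{Operator algebras}, (Springer, Berlin, 2006).

\bibitem{Bra} \textsc{O. Bratteli}, `Inductive limits of finite dimensional C$^*$-algebras', \emph{Trans. Amer. Math. Soc.} 171 (1972) 195--234.

\bibitem{CG} \textsc{D. Carando, D. Galicer}, `Extending polynomials in maximal and minimal ideals', \emph{Publ. Res. Inst. Math. Sci.} 46 (2010) 669--680.

\bibitem{Cor} \textsc{Y. de Cornulier}, `Finitely presentable, non-Hopfian groups with Kazhdan's Property (T) and infinite outer automorphism group', \emph{Proc. Amer. Math. Soc.} 135 (2007) 951--959.

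\bibitem{DG} \textsc{A.\,M. Davie, T.\,W. Gamelin}, `A theorem on polynomial-star approximation', \emph{Proc. Amer. Math. Soc.} 106 (1989) 351--356.

\bibitem{Daws} \textsc{M. Daws}, `Ultrapowers of Banach algebras and modules', \emph{Glasgow Math. J.} 50 (2008) 539--555. Numbering follows arXiv:0708.4029.

\bibitem{GH} \textsc{L. Ge, D. Hadwin}, `Ultraproducts of C$^*$-algebras', \emph{Oper. Theory Adv. Appl.} 127 (2001) 305--326.

\bibitem{GI} \textsc{G. Godefroy, B. Iochum}, `Arens-regularity of Banach algebras and the geometry of Banach spaces', \emph{J. Funct. Anal.} 80 (1988) 47--59.

\bibitem{Ham} \textsc{M. Hamana}, `On linear topological properties of some C$^*$-algebras', \emph{T\^ohoku Math. J.} 29 (1977) 157--163.

\bibitem{Hein} \textsc{S. Heinrich}, `Ultraproducts in Banach space theory', \emph{J. reine angew. Math.} 313 (1980) 72--104.

\bibitem{IL} \textsc{B. Iochum, G. Loupias}, `Arens regularity and local reflexivity principle for Banach algebras', \emph{Math. Ann.} 284 (1989) 23--40.

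\bibitem{Lin} \textsc{H. Lin}, `Type I C$^*$-algebras of real rank zero', \emph{Proc. Amer. Math. Soc.} 125 (1997) 2671--2676.

\bibitem{LR} \textsc{M. Lindstr\"om, R.\,A. Ryan}, `Applications of ultraproducts to infinite dimensional holomorphy', \emph{Math. Scand.} 71 (1992) 229--242.

\bibitem{OAI} \textsc{OpenAI}, `An explicit obstruction to nuclear norm-ultrapower embeddings', preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Thom} \textsc{A. Thom}, `Examples of hyperlinear groups without factorization property', \emph{Groups Geom. Dyn.} 4 (2010) 195--208.

\end{thebibliography}
\end{document}
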